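\documentstyle[aps,multicol]{revtex}
\begin{document}
\draft

\title{A universal exponent for the growth fluctuations of
organizations that learn}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study firms and countries whose units hedge risks by learning from
noisy records of one another's decisions. We prove that (i) the
distribution of growth rates has exponential tails at every size, and is
exactly the two-sided exponential when there are two equivalent risk
factors, and (ii) its width decays with size with the exponent
$\beta=1/6$. This exponent contains no adjustable parameter. It is the
same for all noise levels and for broad classes of hierarchical, matrix,
random and self-organized networks. Both laws can hold at once for a
country and for the firms inside it.
\end{abstract}

\begin{multicols}{2}

A scaling law in physics is considered understood when its exponent can
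be calculated and shown not to depend on microscopic details. The growth
of organizations has resisted such a treatment. The growth rates of firms
\cite{Stanley96} and of countries \cite{Lee98} have a tent-shaped
distribution whose width decays with the size $S$ as $S^{-\beta}$, with
$\beta\approx0.15$ for countries. Lee {\it et al.\/} \cite{Lee98}
conjectured a common mechanism, and placed $\beta$ between the values $0$
and $1/2$ of fully correlated and of independent units.

Most explanations obtain $\beta$ from another parameter, such as a
copying probability \cite{Buldyrev97}, a ratio of widths \cite{Amaral98}
or a tail index \cite{Wyart03,Gabaix11,Schwarzkopf10}. Sutton's partition
model \cite{Sutton02} needs no such parameter and gives $\beta=1/4$, but
its growth rates become Gaussian and its exponent changes under
aggregation \cite{Wyart03}. Granular models can give firms and countries
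the same exponent, but their limiting distribution is L\'evy stable
\cite{Wyart03,Gabaix11}. Other models produce the tent without the
observed size dependence \cite{Fu05,Bottazzi06}. A recent assessment
concludes that the mechanism is still not understood \cite{Moran24}.

We therefore consider a different mechanism, in which units learn from
each other. We will prove that (i) growth rates have exponential tails,
with the exact tent shape for two equivalent risk factors, and (ii)
$\beta=1/6$ whenever the units are, up to a constant factor, as well
informed as a reader of all the organization's records. We verify this
condition for three classes of internal structure. To our knowledge, this
is the first derivation of the tent shape together with a parameter-free
exponent in the measured range.

Our starting point is the result of Vives \cite{Vives} that when $n$
agents each observe all earlier actions with noise, their precision grows
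only as $n^{1/3}$. That cube root is his. We add its connection to the
two growth laws, bounds that hold on every network, and the proof that
the exponent survives in sparse and irregular structures. This survival
is not automatic: in related learning models the rate depends strongly on
the structure \cite{Dasaratha19,Relay}.

We first define the model. An organization consists of $S$ units of equal
size, exposed to $d$ risk factors $F_1,\dots,F_d$, such as input prices
or exchange rates. The factors are independent standard Gaussians,
realized after all decisions are made. The sensitivity $\theta_\alpha$ of
the business to factor $\alpha$ is unknown. Unit $i$ takes an offsetting
position $a_{i\alpha}$, and its relative change in size, after
detrending, is $\sum_\alpha(\theta_\alpha-a_{i\alpha})F_\alpha$. The
growth rate of the organization is then
\begin{equation}
r=\sum_{\alpha=1}^d\bar e_\alpha F_\alpha,\qquad
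\bar e_\alpha=\frac1S\sum_{i=1}^S(\theta_\alpha-a_{i\alpha}).
\label{e-r}
\end{equation}

Different factors are learned independently, so we describe one and drop
the index $\alpha$. The units decide in the order $1,\dots,S$. Unit $i$
has a private signal $s_i$, and its decision leaves a record $y_i$,
\begin{equation}
s_i=\theta+\epsilon_i,\qquad y_i=a_i+u_i .
\end{equation}
Here $\theta,\epsilon_i,u_i$ are independent centered Gaussians with
precisions (inverse variances) $\tau_0,J_i,K_i$. The precisions may
differ between units but lie in a fixed interval $[1/\Lambda,\Lambda]$.
Unit $i$ reads the records of a set $N_i\subseteq\{1,\dots,i-1\}$. The
network $\{N_i\}$ and the precisions are known to all. Each unit
minimizes the variance of its own growth, so $a_i$ is the conditional
mean of $\theta$ given $s_i$ and the records in $N_i$.

We write $\langle\cdot\rangle$ for the average on a given network, and
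set $e_i=\theta-a_i$, $v_i=\langle e_i^2\rangle$ and
$\lambda^2=\langle\bar e^{\,2}\rangle$. The variance of $r$ is
$\sigma^2=\sum_\alpha\lambda_\alpha^2$. The letters $c,C$ denote positive
constants that may change from line to line. They depend only on
$\Lambda$, $d$ and the fixed parameters named in each statement, and
never on $S$.

Next, we calculate the distribution of $r$. Call two factors
{\it equivalent\/} if they have the same precisions and network, as would
the sine and cosine components of a cyclic disturbance with no preferred
phase. {\it With two equivalent factors, for every size and every
network, the density of $r$ is}
\begin{equation}
\rho(r)=\frac1{\sqrt2\,\sigma}
\exp\left(-\frac{\sqrt2\,|r|}{\sigma}\right).
\label{e-tent}
\end{equation}
Indeed, every $a_i$ is by induction linear in the Gaussian inputs. Hence
$\bar e_\alpha=\lambda_\alpha Z_\alpha$ with independent standard
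Gaussians $Z_\alpha$, and
\begin{equation}
\langle e^{tr}\rangle=\prod_\alpha(1-\lambda_\alpha^2t^2)^{-1/2},
\qquad |t|<1/\lambda_{\max}.
\label{e-mgf}
\end{equation}
For two equivalent factors this is $(1-\sigma^2t^2/2)^{-1}$, the
transform of (\ref{e-tent}). This identity for products of Gaussians is
classical \cite{Kotz01}.

The exponential decay needs no symmetry. {\it For any number of factors,
equivalent or not,}
\begin{equation}
\lim_{x\to\infty}\frac{\ln{\rm Prob}(|r|>x)}{x}=-\frac1{\lambda_{\max}},
\label{e-tail}
\end{equation}
where $\sigma/\sqrt d\le\lambda_{\max}\le\sigma$. The upper bound follows
from (\ref{e-mgf}) and Markov's inequality. For the lower bound, keep the
term of (\ref{e-r}) with the largest $\lambda_\alpha$. The remainder is
independent and symmetric, so ${\rm Prob}(r>x)\ge\frac12
[{\rm Prob}(Z>\sqrt{x/\lambda_{\max}})]^2$.

By (\ref{e-mgf}), the kurtosis is
$3+6\sum_\alpha\lambda_\alpha^4/\sigma^4\ge3+6/d$, so large organizations
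do not become Gaussian. Moreover, given the $Z_\alpha$, $r$ is Gaussian
with variance $\sum_\alpha\lambda_\alpha^2Z_\alpha^2$. This lies between
its term with $\lambda_{\max}$ and
$\lambda_{\max}^2\sum_\alpha Z_\alpha^2$. Thus
$c\sigma^q\le\langle|r|^q\rangle\le C\sigma^q$ for each $q>0$, and one
exponent governs all moments.

We then turn to the width. Let $1/T$ be the mean square error about
$\theta$ of an auditor who reads all $S$ records, and define
\begin{equation}
w=\Bigl(\frac1S\sum_iv_i^2\Bigr)^{1/2},\qquad A=wT .
\end{equation}
The {\it opacity\/} $A$ is the ratio of the units' mean square error to
the auditor's. With several factors we take its largest value. Our
central result is that {\it for every network}
\begin{equation}
c\,A^{-1/3}S^{-1/6}\le\sigma\le C\,A^{1/6}S^{-1/6}.
\label{e-main}
\end{equation}
{\it In particular, bounded opacity implies $\beta=1/6$.}

To prove (\ref{e-main}), let $m_i$ and $1/\tau_i$ be the conditional mean
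and variance of $\theta$ given the records in $N_i$, so that
$\tau_0\le\tau_i\le T$. Bayes' rule gives
\begin{equation}
v_i=\frac1{\tau_i+J_i},\qquad a_i=(1-J_iv_i)m_i+J_iv_is_i .
\label{e-bayes}
\end{equation}
As is standard for the complete network \cite{Vives,Chamley04}, introduce
\begin{equation}
z_i\equiv\frac{y_i-(1-J_iv_i)m_i}{J_iv_i}
=\theta+\epsilon_i+\frac{u_i}{J_iv_i}.
\label{e-z}
\end{equation}
On any network $m_i$ is linear in earlier records, so the map from
$\{y_i\}$ to $\{z_i\}$ is triangular and invertible. The $z_i$ are
measurements of $\theta$ with independent errors. Their precisions
$\kappa_i$ therefore add,
\begin{equation}
T=\tau_0+\sum_i\kappa_i,\qquad
\kappa_i=\frac{K_iJ_i^2v_i^2}{1+K_iJ_iv_i^2}.
\end{equation}
Since $v_i\le\Lambda$, we have $cv_i^2\le\kappa_i\le Cv_i^2$, and so
\begin{equation}
c\,(1+Sw^2)\le T\le C\,(1+Sw^2).
\label{e-T}
\end{equation}
This is the feedback that fixes the exponent. A well informed unit gives
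little weight to its own signal, so its record teaches the others little.

The auditor's error is
$\zeta=[\tau_0\theta-\sum_j\kappa_j(z_j-\theta)]/T$. It is uncorrelated
with every record, and it satisfies
$\langle\zeta^2\rangle=\langle\theta\zeta\rangle=1/T$ and
$\langle\epsilon_i\zeta\rangle=-\kappa_i/(J_iT)$. By (\ref{e-bayes}),
$e_i=(1-J_iv_i)(\theta-m_i)-J_iv_i\epsilon_i$. Hence
\[
\langle e_i\zeta\rangle=\frac{1-J_iv_i+v_i\kappa_i}{T}\ge\frac cT,
\]
because $1-J_iv_i\ge\tau_0/(\tau_0+J_i)$. Averaging over $i$ and using
the Cauchy--Schwarz inequality bounds $\lambda$ from below. The triangle
and Jensen inequalities give
$\lambda\le S^{-1}\sum_i\sqrt{v_i}\le\sqrt w$. Together,
\begin{equation}
c/T\le\lambda^2\le w .
\label{e-sandwich}
\end{equation}

Multiplying (\ref{e-T}) by $w$ gives $w\le C(A/S)^{1/3}$. Also $A\ge c$,
since $v_i\ge1/(T+J_i)\ge c/T$. Using (\ref{e-T}) again, we find
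$T\le CA^{2/3}S^{1/3}$. Inserting these bounds in (\ref{e-sandwich}) and
summing over factors proves (\ref{e-main}). Equation~(\ref{e-T}) also
gives
\begin{equation}
A\le C\,(1+Sw^3).
\label{e-A}
\end{equation}

We now show that bounded opacity requires no tuning. Consider three
classes of structure, with arbitrary fixed $M,p,\ell>0$.

$(a)$ {\it Cumulative records.} A unit that reads $j$ also reads the
sources of $j$, that is, $N_j\subseteq N_i$ for $j\in N_i$, and
\begin{equation}
\frac1S\sum_i\left(\frac{S}{1+|N_i|}\right)^{2/3}\le M .
\label{e-M}
\end{equation}
One example is a hierarchy with ranks of sizes $1,B,B^2,\dots$, each
reading all the ranks above it. There $1+|N_i|\ge i/(1+B)$, so
(\ref{e-M}) holds with $M=3(1+B)^{2/3}$. Another is a matrix
organization. Its units are the points of a box in $D$ dimensions, with
coordinates $1,2,\dots$, and each reads the other points with no larger
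coordinate. There $1+|N_i|$ is the product of the coordinates, the sum
factorizes, and $M=3^D$ suffices.

$(b)$ {\it Self-organized networks.} No structure is imposed. Unit $i$
can read up to $k_i$ records, for arbitrary integers
$k_i\ge p\,i^{2/3}$. Knowing which links the earlier units chose, it
selects $N_i$ to minimize $v_i$ before seeing any signal or record.

$(c)$ {\it Random networks.} Unit $i$ reads $j<i$ with probability
\begin{equation}
\pi_{ij}\ge p\,\exp[-(i-j)/(\ell\,i^{2/3})],
\label{e-pi}
\end{equation}
independently for all pairs. This includes uniform random graphs of any
fixed positive density, and graphs of vanishing density with degrees of
order $i^{2/3}$. Any set of fixed links may be added. We write ${\rm E}$
for the average over links.

{\it In classes $(a)$ and $(b)$, $A\le C$. In class $(c)$,
${\rm E}A^{2/3}\le C$. Hence $\beta=1/6$ in all three.} In class $(c)$
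this means that $\sigma S^{1/6}$ stays within fixed positive bounds with
probability as close to one as desired, uniformly in $S$. By
(\ref{e-main}) and Jensen's inequality, it also gives
$c\le S^{1/3}{\rm E}\sigma^2\le C$.

In class $(a)$, the records in $N_i$ are equivalent to the $z_j$ with
$j\in N_i$. Thus $\tau_i=\tau_0+\sum_{j\in N_i}\kappa_j$. For such $j$ we
have $\tau_j\le\tau_i$, so $v_j\ge cv_i$ and $\kappa_j\ge cv_i^2$.
Therefore $1/v_i\ge c\,(1+|N_i|)v_i^2$, or
$v_i\le C(1+|N_i|)^{-1/3}$. Now (\ref{e-M}) gives $w\le CS^{-1/3}$, and
(\ref{e-A}) gives $A\le C$.

In classes $(b)$ and $(c)$, a unit generally does not see what its
sources saw, so it cannot reconstruct the $z_j$. We instead compare it
with a running average of the records \cite{Note},
\[
h_0=0,\qquad h_i=(1-\gamma_i)h_{i-1}+\gamma_iy_i .
\]
Here $\gamma_i=1-W_{i-1}/W_i$ and $W_i=\exp(3i^{1/3}/\ell)$, with
$\ell=1$ in class $(b)$. Then $ci^{-2/3}\le\gamma_i\le Ci^{-2/3}$, and
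$h_{i-1}=\sum_{j<i}b_jy_j$ with weights $b_j=\gamma_jW_j/W_{i-1}$ whose
sum is less than one. Put $V_i=\langle(\theta-h_i)^2\rangle$. Since $u_i$
is independent of $\theta$, $h_{i-1}$ and $e_i$, convexity gives
\begin{equation}
V_i\le(1-\gamma_i)V_{i-1}+\gamma_iv_i+\gamma_i^2/K_i .
\label{e-V}
\end{equation}
By induction $V_i\le2\Lambda$. We also have
$\langle y_j^2\rangle\le\langle\theta^2\rangle+1/K_j\le2\Lambda$.

Fix $i$ and write $V=V_{i-1}$ and $\gamma=\gamma_i$. Suppose that
$h_{i-1}-\xi$ is a linear combination of the records in $N_i$. It
estimates $\theta$ no better than $m_i$ does, so
\[
1/\tau_i\le V+P+Q,
\]
where $P=2\langle(\theta-h_{i-1})\xi\rangle$ and
$Q=\langle\xi^2\rangle$. Now $v_i=\phi(1/\tau_i)$, where
$\phi(x)=x/(1+J_ix)$ is concave, $0<\phi'\le1$, and
$\phi(V)\le V-cV^2$. Bounding $\phi$ by its tangent at $V$ and using
(\ref{e-V}), we obtain
\begin{equation}
V_i\le V-c\gamma V^2+\gamma\phi'(V)(P+Q)+C\gamma^2 .
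\label{e-step}
\end{equation}
We may take $c$ so small that $cV\le1$.

For class $(b)$, imagine making $k_i$ independent draws, each returning
$y_j$ with probability $b_j$ and zero with the remaining probability.
Write their mean as $h_{i-1}-\xi$. Averaged over the draws, $P$ vanishes
and $Q$ is at most $2\Lambda/k_i\le C\gamma$. So some admissible set of
records has $P+Q\le C\gamma$. The set that the unit selects is at least
as good, so $1/\tau_i\le V+C\gamma$, and (\ref{e-step}) holds with
$C\gamma$ in place of $P+Q$. Thus $x_i=V_i$ obeys
\begin{equation}
x_i\le x_{i-1}-c\,i^{-2/3}x_{i-1}^2+C\,i^{-4/3}.
\label{e-rec}
\end{equation}

For class $(c)$, condition on the links of the units before $i$, and let
$I_j$ indicate that $j\in N_i$. Take $\xi=\sum_{j<i}\xi_j$ with
$\xi_j=b_j(1-I_j/\pi_{ij})y_j$. As functions of the $I_j$, these are
independent centered vectors in the Hilbert space with norm
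$\|\xi\|^2=\langle\xi^2\rangle$. Because
$i^{1/3}-j^{1/3}\ge(i-j)/(3i^{2/3})$, Eq.~(\ref{e-pi}) implies
$\pi_{ij}\ge pW_j/W_i$, and hence $b_j/\pi_{ij}\le C\gamma_j$. For
$q=2,4$ it follows that
\[
\sum_j{\rm E}\|\xi_j\|^q\le C\sum_j\frac{b_j^q}{\pi_{ij}^{q-1}}
\le C\sum_jb_j\gamma_j^{q-1}\le C\gamma^{q-1}.
\]
The last step holds because $\gamma_j\le C\gamma$ for $j\ge i/2$, while
the weights with $j<i/2$ sum to at most $C\exp(-ci^{1/3})$. Expanding
$\|\xi\|^2$ and $\|\xi\|^4$ gives ${\rm E}Q\le C\gamma$ and
\[
{\rm E}Q^2\le3\Bigl(\sum_j{\rm E}\|\xi_j\|^2\Bigr)^2
+\sum_j{\rm E}\|\xi_j\|^4\le C\gamma^2 .
\]
Furthermore, ${\rm E}P=0$ and
${\rm E}P^2\le4V\,{\rm E}Q\le C\gamma V$.

Now average over all links. Set $x_i=({\rm E}V_i^2)^{1/2}$,
$x=x_{i-1}$ and $U=V-c\gamma V^2+\gamma\phi'(V)P$. The cross term in
${\rm E}U^2$ vanishes, and ${\rm E}V^3\ge x^3$, so
\[
{\rm E}U^2\le x^2-c\gamma x^3+C\gamma^3x .
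\]
Since $\sqrt{x^2+t}\le x+t/(2x)$, we get
$({\rm E}U^2)^{1/2}\le x-c\gamma x^2+C\gamma^3$. By (\ref{e-step}),
$0\le V_i\le U+\gamma Q+C\gamma^2$. The triangle inequality then yields
(\ref{e-rec}) for this class too.

It remains to solve (\ref{e-rec}). The inequality
$ci^{-2/3}x^2+i^{-4/3}/(4c)\ge x/i$ turns it into
\[
i\,x_i\le(i-1)\,x_{i-1}+C\,i^{-1/3},
\]
and summation gives $x_i\le Ci^{-1/3}$. In class $(b)$,
$v_i\le V+C\gamma$, so $w^2\le CS^{-2/3}$. In class $(c)$,
$v_i\le2V+2Q$, so ${\rm E}w^2\le CS^{-2/3}$. Equation~(\ref{e-A})
completes the proof in both cases.

The amplitude can be found exactly when identical units read all earlier
records. Then $\tau_{i+1}=\tau_i+\kappa_i$, so
$\tau_{i+1}^3-\tau_i^3\to3KJ^2$, which is Vives' law. For $j<i$, $e_i$ is
uncorrelated with $y_j$, and so
$\langle(\theta-y_i)(\theta-y_j)\rangle=\langle e_i\theta\rangle=v_i$.
The mean of the $\theta-y_i$ therefore has variance
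$S^{-2}\sum_i(2i-1)v_i+1/(KS)$. It differs from $\bar e$ by the mean of
the $u_i$, which is of order $S^{-1/2}$. For $d$ equivalent factors we
conclude that
\begin{equation}
\lim_{S\to\infty}S^{1/6}\sigma=\sqrt{6d/5}\;(3KJ^2)^{-1/6}.
\end{equation}
The noise levels affect only the prefactor.

The Gaussian assumption on the microscopic noise can be relaxed. Let
$\theta,\epsilon_i,u_i$ be independent and centered, with the same
variances as before, and let the units use the best linear estimate of
$\theta$. Our results on $\sigma$ involve only second moments, so they
are unchanged. {\it If the third absolute moments are uniformly bounded,
then in class $(a)$ the distribution function of $r$ changes by at most
$CS^{-1/6}$.} To see this, note that in class $(a)$
\[
e_i=v_i\Bigl[\tau_0\theta-J_i\epsilon_i
-\sum_{j\in N_i}\kappa_j(z_j-\theta)\Bigr].
\]
By (\ref{e-z}) and $\kappa_j\le Cv_j^2$, each of
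$\theta,\epsilon_j,u_j$ enters $\bar e$ with a coefficient of modulus at
most $Cw$. The Berry--Esseen theorem puts the distribution function of
$\bar e$ within $Cw/\lambda\le CS^{-1/6}$ of the Gaussian one. The claim
follows by conditioning on the $F_\alpha$ and replacing the
$\bar e_\alpha$ by Gaussians one at a time.

The tent also survives additional shocks. Let $L$ have the density
(\ref{e-tent}), let $R$ be independent and centered, and put
$\Delta=\langle R^2\rangle/\langle L^2\rangle$. Then
\begin{equation}
\int|\rho_{L+R}(r)-\rho(r)|\,dr\le2\Delta .
\label{e-stable}
\end{equation}
Indeed, $\rho''=2[\rho-\delta(r)]/\sigma^2$ has total variation
$4/\sigma^2$. By Taylor's formula, $\rho(r-t)-\rho(r)+t\rho'(r)$ has
integrated modulus at most $2t^2/\sigma^2$, and we average over $t=R$.
For example, at bounded opacity, independent shocks of bounded variance
to the individual units give $\Delta\le CS^{-2/3}$. Such shocks can make
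the units almost uncorrelated, as reported for business segments
\cite{Sutton02}, without altering either law at large $S$.

We can now compare countries with firms inside a single economy. Divide a
country of $G$ units into firms of arbitrary sizes $S_k\le fG$. Each unit
is exposed to two equivalent national factors, learned on a national
network. It is also exposed to two equivalent factors specific to its
firm, learned within the firm. All these are independent, and all
opacities are bounded by a fixed constant. {\it The country and its firms
then obey Eq.~(\ref{e-tent}), with widths of order $G^{-1/6}$ and
$S_k^{-1/6}$, up to the error (\ref{e-stable}). For the country
$\Delta\le Cf^{2/3}$, and for the firms the size-weighted mean of
$\Delta$ is at most $Cf^{1/3}$.} Both errors vanish with the share of the
largest firm, whatever the distribution of firm sizes.

To prove this, write the growth rate of the country as
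$L_0+\sum_k(S_k/G)L_k$. The terms $L_0$ and $L_k$ come from the national
and the firm-specific factors. They are independent, have the form
(\ref{e-tent}), and have variances of order $G^{-1/3}$ and $S_k^{-1/3}$.
Hence $\Delta\le C\sum_k(S_k/G)^{5/3}\le Cf^{2/3}$. The growth rate of
firm $k$ is $L_k+R_k$, where $R_k$ comes from the national factors. We
have $\langle R_k^2\rangle\le(2/S_k)\sum_{i\in k}v_i$, with $v_i$
computed on the national network. Therefore
\[
\sum_k\frac{S_k}{G}\Delta_k\le C(fG)^{1/3}w\le Cf^{1/3}.
\]

Some condition on the flow of information is necessary. Two limiting
models show this, and show that neither power of $A$ in (\ref{e-main})
can be improved. Let $\bar v=S^{-1}\sum_iv_i$. Since
$\langle\bar e\,\theta\rangle=\bar v$, every network has
$\lambda^2\ge\tau_0\bar v^2$.

$(i)$ Suppose that nobody reads any record. Then $\bar v\ge c$, so
$\beta=0$. By (\ref{e-T}), $A$ is of order $S$, and the upper bound in
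(\ref{e-main}) is attained.

$(ii)$ Suppose that the first $n=\lceil S^{2/3}\rceil$ units are kept
uninformed, like the ``guinea pigs'' of Ref.~\cite{Sgroi02}, and that all
the others read their $n$ records. Then
$\lambda\le S^{-1}\sum_i\sqrt{v_i}\le C(n/S+n^{-1/2})\le CS^{-1/3}$. Here
$w$ is of order $S^{-1/6}$ and $A$ of order $S^{1/2}$. The lower bound in
(\ref{e-main}) is attained, and $\beta=1/3$.

No network does better than model $(ii)$. Equations (\ref{e-T}) and
(\ref{e-sandwich}), with $w^2\le\Lambda\bar v$, give
\[
\lambda^2\ge c\,\max\{\bar v^2,(1+S\bar v)^{-1}\}\ge c\,S^{-2/3}.
\]
Thus $\beta=1/2$ is out of reach of this mechanism, and any exponent
other than $1/6$ requires an opacity that diverges with size.

These results are theorems about a model, and we have analyzed no new
data. The value $1/6\approx0.167$ may be compared with $0.15$ for
countries \cite{Lee98} and $0.17\pm0.03$ for firms \cite{Amaral98}. A
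later estimate for firms, with a different measure of volatility, is
higher, at $0.20\pm0.01$ \cite{Moran24}. The exact form (\ref{e-tent})
assumes two equivalent factors, whereas the exponent and the tails
(\ref{e-tail}) do not. The model takes sizes as given, and it does not
produce the power-law tail of volatilities found in Ref.~\cite{Moran24}.

Our results suggest a reason why large economies are so much more
volatile than diversification would predict. Units that learn from the
same records make the same mistakes. Once the records are good, each unit
adds little of its own knowledge to them, and the shared mistakes are
corrected slowly. The balance between these effects gives $\beta=1/6$ for
very different internal structures, so firms and countries need not be
organized alike in order to fluctuate alike.

\end{multicols}
\end{document}
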